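\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A short proof of the existence of non-dominated polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Botelho, Pellegrino and Rueda proved that, for $m\geq3$ and $r\geq1$, every infinite dimensional Banach space carries a continuous scalar-valued $m$-homogeneous polynomial that is not $r$-dominated. We give a short, self-contained proof of their theorem, in which the only geometric tool is the elementary lemma of Dvoretzky and Rogers.
\end{abstract}

\section*{Introduction}

Dominated polynomials belong to the nonlinear theory of absolutely summing operators initiated by Pietsch \cite{pietsch}. A continuous scalar-valued $m$-homogeneous polynomial is {\it $r$-dominated} if it maps weakly $r$-summable sequences into $\ell_{r/m}$. A basic problem is to decide when all polynomials of a given degree have this property. In degree two this can happen in infinite dimensions: on an $\mathcal{L}_\infty$-space they are all $2$-dominated (see \cite{BP}).

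Botelho and Pellegrino \cite{BP} conjectured that no infinite dimensional space has the property for all $m$ and $r$, and confirmed this for spaces with an unconditional basis. Jarchow, Palazuelos, P\'erez-Garc\'ia and Villanueva \cite[Lemma 5.4]{Jar} then found non-$r$-dominated $m$-linear forms, $m\geq3$, on every infinite dimensional space. This leaves the polynomial problem open, since a non-dominated form may have a dominated symmetrization. The solution is due to Botelho, Pellegrino and Rueda \cite{BPR}:

\medskip

\noindent\textbf{Theorem.} {\it Let $X$ be an infinite dimensional Banach space and let $r\geq1$. For each $m\geq3$, some continuous scalar-valued $m$-homogeneous polynomial on $X$ is not $r$-dominated. The same holds for $m=2$, provided that some continuous scalar-valued $2$-homogeneous polynomial on $X$ is not $2$-dominated.}

\medskip

The proof in \cite{BPR}, the only earlier one we know of, reduces the problem to degree three and distinguishes two cases, according to whether all polynomials of degree two are $2$-dominated. In the harder case it applies Dvoretzky's theorem to both subspaces and quotients of $X$, builds trilinear forms by means of tensor products, and compares the summing norms of the three terms of their symmetrizations.

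None of these steps is needed below. We simply evaluate the polynomials
\[
\sum_{i=1}^n\pm\,\varphi_i^{m-2}\psi_i^2\qquad\text{at the points}\qquad z_j=x_j\pm n^{-1/r}y_j,\quad j=1,\ldots,n.
\]
Here $(x_j)$ and $(\psi_j)$ are Dvoretzky--Rogers systems in $X$ and $X^*$, the vector $y_j$ almost norms $\psi_j$, and $\varphi_j$ norms $z_j$.

The shape of these polynomials is not new. Written in coordinates, the trilinear forms of \cite{BPR}, which are modelled on those of \cite{Jar}, are sums $\sum_i\varphi_i(x)\psi_i(y)\psi_i(z)$. Dineen \cite{Dineen} used sums $\sum_i\alpha_i\psi_i^2$ to place $\ell_\infty^n$ in spaces of polynomials, and testing summability on polynomials made of norming functionals is a familiar device (see, e.g., \cite{BPR2}). Our contribution is the choice of the points $z_j$, which, together with an average over the signs, removes the symmetrization problem.

Section \ref{proof} contains the proof. The two lemmas in it are known, and we prove them as well. Beyond first principles of functional analysis, we quote only Khintchine's inequality, and only for the assertion about $m=2$.

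\section{Notation}

Banach spaces are over $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$. We write $X^*$ for the dual of $X$, $B_X$ for its closed unit ball, and $\mathcal{P}(^mX)$ for the Banach space of continuous $m$-homogeneous polynomials $P\colon X\to\mathbb{K}$, normed by $\|P\|=\sup_{x\in B_X}|P(x)|$. For $1\leq r<\infty$ and a finite or infinite sequence $(x_j)$ in $X$, put
\[
\|(x_j)\|_{w,r}=\sup_{\varphi\in B_{X^*}}\Big(\sum_j|\varphi(x_j)|^r\Big)^{1/r}.
\]
The sequence is weakly $r$-summable when this number is finite.

The $r$-dominated members of $\mathcal{P}(^mX)$ form the set $\mathcal{P}_{d,r}(^mX)$. As usual, $P$ belongs to it exactly when, for some constant $C$,
\begin{equation}\label{dom}
\Big(\sum_{j=1}^n|P(x_j)|^{r/m}\Big)^{m/r}\leq C\,\|(x_j)_{j=1}^n\|_{w,r}^m
\end{equation}
for all finite sequences in $X$. Sufficiency is clear. If there is no such $C$, homogeneity gives for each $k$ a finite sequence with $\|(x_j)\|_{w,r}\leq2^{-k}$ and $\sum_j|P(x_j)|^{r/m}\geq1$, and the concatenation of these sequences shows that $P$ is not $r$-dominated.

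The symbol $\mathbb{E}$ denotes the average over all $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_n)\in\{-1,1\}^n$.

\section{The proof of the theorem}\label{proof}

We begin with the Dvoretzky--Rogers lemma (\cite{DR}; see \cite[Lemma 1.3]{DJT}) and the inclusion theorem (compare \cite[Theorem 2.8]{DJT}). The arguments are the standard ones.

\begin{lemma}\label{basic}
{\rm (a)} For every infinite dimensional Banach space $E$ and every $n$, there are $x_1,\ldots,x_n\in E$ with $\|x_j\|>\frac12$ for all $j$ and $\|(x_j)_{j=1}^n\|_{w,2}\leq1$.

\noindent{\rm (b)} If $1\leq r<q<\infty$, then $\mathcal{P}_{d,r}(^mX)\subseteq\mathcal{P}_{d,q}(^mX)$.
\end{lemma}

\begin{proof}
(a) Fix a $2n$-dimensional subspace $F$ of $E$ and a basis of $F$. Among the operators $u\colon\ell_2^{2n}\to F$ with $\|u\|\leq1$, take one for which $|\det u|$ is largest; then $\det u\neq0$. Let $Q$ be an orthogonal projection of rank $k>n$ on $\ell_2^{2n}$. For $s>0$, comparing $u$ with $u(I+sQ)/(1+s\|uQ\|)$ gives
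\[
(1+s)^k\leq(1+s\|uQ\|)^{2n}.
\]
Differentiating at $s=0$, we get $\|uQ\|\geq\frac{k}{2n}>\frac12$. Thus every subspace of $\ell_2^{2n}$ of dimension greater than $n$ contains a unit vector $e$ with $\|ue\|>\frac12$. We can therefore choose, one after another, orthonormal vectors $e_1,\ldots,e_n$ with this property. Put $x_j=ue_j$. By Bessel's inequality, $\sum_j|\varphi(x_j)|^2\leq\|\varphi\circ u\|^2\leq1$ for all $\varphi\in B_{E^*}$.

(b) Let $P$ satisfy \eqref{dom} and define $s$ by $\frac1r=\frac1q+\frac1s$. Given $x_1,\ldots,x_n\in X$, put $a_j=|P(x_j)|^{1/m}$. Applying \eqref{dom} to the vectors $a_j^{q/s}x_j$ and using H\"older's inequality, we obtain
\[
\Big(\sum_ja_j^q\Big)^{1/r}\leq C^{1/m}\|(a_j^{q/s}x_j)\|_{w,r}\leq C^{1/m}\Big(\sum_ja_j^q\Big)^{1/s}\|(x_j)\|_{w,q}.
\]
Hence $(\sum_ja_j^q)^{1/q}\leq C^{1/m}\|(x_j)\|_{w,q}$, which is \eqref{dom} with $q$ in place of $r$.
\end{proof}

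The next result is the main assertion.

\begin{theorem}\label{main}
If $X$ is infinite dimensional, $m\geq3$ and $r\geq1$, then $\mathcal{P}_{d,r}(^mX)\neq\mathcal{P}(^mX)$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{basic}(b), it is enough to treat $r\geq m$. Fix $n\geq4^r$ and put $t=n^{-1/r}\leq\frac14$. Lemma \ref{basic}(a), applied to $X$ and to $X^*$, provides $x_1,\ldots,x_n\in X$ and $\psi_1,\ldots,\psi_n\in X^*$, all of norm greater than $\frac12$, such that
\[
\|(x_j)\|_{w,r}\leq\|(x_j)\|_{w,2}\leq1\qquad\text{and}\qquad\sum_{i=1}^n|\psi_i(x)|^2\leq1\quad(x\in B_X).
\]
Pick $y_j\in B_X$ with $|\psi_j(y_j)|\geq\frac12$. The values of $\psi_j$ at the two points $x_j\pm ty_j$ are at least $t$ apart, so one of these points, call it $z_j$, satisfies $|\psi_j(z_j)|\geq\frac t2$. By the triangle inequality,
\begin{equation}\label{z}
\|z_j\|\geq\tfrac12-t\geq\tfrac14\qquad\text{and}\qquad\|(z_j)_{j=1}^n\|_{w,r}\leq1+tn^{1/r}=2.
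\end{equation}

Choose $\varphi_j\in B_{X^*}$ with $\varphi_j(z_j)=\|z_j\|$, and for $\varepsilon\in\{-1,1\}^n$ define
\[
P_\varepsilon(x)=\sum_{i=1}^n\varepsilon_i\,\varphi_i(x)^{m-2}\psi_i(x)^2.
\]
For $x\in B_X$ we have $|P_\varepsilon(x)|\leq\sum_i|\psi_i(x)|^2\leq1$, so $\|P_\varepsilon\|\leq1$. On the other hand, averaging against $\varepsilon_j$ isolates the $j$-th term:
\[
\mathbb{E}|P_\varepsilon(z_j)|\geq\big|\mathbb{E}\,\varepsilon_jP_\varepsilon(z_j)\big|=\|z_j\|^{m-2}|\psi_j(z_j)|^2\geq4^{1-m}t^2.
\]
Since $r/m\geq1$, Jensen's inequality yields
\[
\mathbb{E}\sum_{j=1}^n|P_\varepsilon(z_j)|^{r/m}\geq n\,(4^{1-m}t^2)^{r/m}=\big(4^{1-m}\,n^{(m-2)/r}\big)^{r/m}.
\]
Consequently, the bounded linear operator
\[
T_n\colon\mathcal{P}(^mX)\longrightarrow\ell_{r/m},\qquad T_nP=(P(z_1),\ldots,P(z_n),0,0,\ldots),
\]
has norm at least $4^{1-m}n^{(m-2)/r}$. As $m\geq3$, these norms tend to infinity, and the uniform boundedness principle gives $P\in\mathcal{P}(^mX)$ with $\sup_n\|T_nP\|=\infty$. This $P$ is not $r$-dominated, for otherwise \eqref{dom} and \eqref{z} would give $\|T_nP\|\leq2^mC$ for all $n$.
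\end{proof}

The assertion about degree two rests on the following fact, which for complex scalars goes back to Floret and Matos \cite{FM} (see \cite{BPR} for further references). Like them, we use Khintchine's inequality \cite[1.10]{DJT}: for each $r\geq 2$ there is a constant $K_r$ such that $(\mathbb{E}|\sum_j\varepsilon_ja_j|^r)^{1/r}\leq K_r(\sum_j|a_j|^2)^{1/2}$ for all scalars $a_1,\ldots,a_n$.

\begin{lemma}\label{two}
$\mathcal{P}_{d,r}(^2X)\subseteq\mathcal{P}_{d,2}(^2X)$ for all Banach spaces $X$ and all $r\geq1$.
\end{lemma}

\begin{proof}
For $r\leq2$ use Lemma \ref{basic}(b). Let $r>2$ and let $P\in\mathcal{P}(^2X)$ satisfy \eqref{dom}. Given $x_1,\ldots,x_n\in X$, put $S_\varepsilon=\sum_j\varepsilon_jx_j$. The mixed terms of $P(S_\varepsilon)$ have mean zero, so $\sum_jP(x_j)=\mathbb{E}P(S_\varepsilon)$. Using Jensen's inequality, then \eqref{dom} for the $2^n$ vectors $2^{-n/r}S_\varepsilon$, and then Khintchine's inequality, we get
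\begin{align*}
\Big|\sum_jP(x_j)\Big|\leq\big(\mathbb{E}|P(S_\varepsilon)|^{r/2}\big)^{2/r}
&\leq C\sup_{\varphi\in B_{X^*}}\big(\mathbb{E}|\varphi(S_\varepsilon)|^r\big)^{2/r}\\
&\leq CK_r^2\,\|(x_j)\|_{w,2}^2.
\end{align*}
If $\mathbb{K}=\mathbb{C}$, multiply the $x_j$ by scalars of modulus one so that all $P(x_j)\geq0$. If $\mathbb{K}=\mathbb{R}$, apply the estimate separately to the $x_j$ with $P(x_j)\geq0$ and to the rest. Either way, $\sum_j|P(x_j)|\leq2CK_r^2\|(x_j)\|_{w,2}^2$, so $P$ is $2$-dominated.
\end{proof}

We now have the full statement of \cite{BPR}.

\begin{theorem}\label{full}
For an infinite dimensional Banach space $X$, the relation $\mathcal{P}_{d,r}(^mX)\neq\mathcal{P}(^mX)$ holds whenever $m\geq3$ and $r\geq1$. It holds whenever $m\geq2$ and $r\geq1$ if, in addition, $\mathcal{P}_{d,2}(^2X)\neq\mathcal{P}(^2X)$.
\end{theorem}

\begin{proof}
Theorem \ref{main} covers $m\geq3$. By Lemma \ref{two}, a polynomial in $\mathcal{P}(^2X)$ that is not $2$-dominated is not $r$-dominated for any $r\geq1$.
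\end{proof}

\begin{remark}
In the proof of Theorem \ref{main}, the uniform boundedness principle shows that the polynomials $P$ with $\sup_n\|T_nP\|=\infty$ form a dense $G_\delta$ subset of $\mathcal{P}(^mX)$. Intersecting these sets over the integers $r\geq m$ and using Lemma \ref{basic}(b), we find that for $m\geq3$ a residual set of polynomials in $\mathcal{P}(^mX)$ fails to be $r$-dominated for all $r\geq1$ simultaneously.
\end{remark}

\end{document}
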